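\documentclass[english,notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{mthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{mrem}{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}\newcommand{\aL}{\mathfrak a}
\newcommand{\M}{\mathcal M}\newcommand{\A}{\mathcal A}
\newcommand{\Weyl}{\mathscr W}\newcommand{\e}{\mathbf e}
\newcommand{\Ga}{\mathbf\Gamma}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{The exact exceptional set of the quantum-classical\\ correspondence on associated vector bundles}
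\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\quad On a compact locally symmetric space of rank one, K\"uster and Weich identified the first band Pollicott-Ruelle resonant states on an associated vector bundle with Laplace eigensections, away from an unspecified discrete set of parameters. We determine the kernel and the image of their pushforward maps at every complex parameter, for all pairs of bundles and all lattices. The answer is given by an entire matrix-valued analogue of Helgason's $\e$-function, whose zeros we list for real and complex hyperbolic manifolds. In arbitrary rank we obtain a corresponding description outside a set of complex codimension two. For the scalar Weyl chamber flow of $\mathrm{SL}(3,\R)$ it covers every first band resonance. The proofs use the logarithmic terms in the asymptotic expansions of matrix coefficients.

\tableofcontents

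\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A compact manifold $\M$ of negative curvature carries two discrete spectra: the eigenvalues of the Laplacian and the Pollicott-Ruelle resonances of the geodesic flow. In constant curvature, Dyatlov, Faure, and Guillarmou \cite{DFG} showed that fiber integration turns horocyclically invariant resonant states into Laplace eigenfunctions, and does so bijectively apart from a sequence of real parameters. K\"uster and Weich \cite{KW} extended this correspondence to associated vector bundles over all compact locally symmetric spaces of rank one. We determine exactly where their correspondence fails and what happens there.

Let $\M=\Gamma\backslash G/K$, where $G=KAN$ is a connected non-compact semisimple Lie group with finite center and $\Gamma$ is a torsion-free cocompact lattice. Let $M$ be the centralizer of $A$ in $K$. Fix an irreducible unitary representation $(\tau,V)$ of $M$, and let $(\sigma,W)$ be any finite-dimensional unitary representation of $K$. They define bundles $\mathbf V_\tau$ over $\Gamma\backslash G/M$ and $\mathbf W_\sigma$ over $\M$. In rank one, $\Gamma\backslash G/M=S^*\M$ and $\aL_\C^*\cong\C$. For $\lambda\in\aL_\C^*$ let $\Res^0_\tau(\lambda)$ be the space of first band resonant states on $\mathbf V_\tau$. Each $h\in\Hom_M(V,W)$ gives a natural pushforward
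\[
h_*:\Res^0_\tau(\lambda)\to C^\infty(\M,\mathbf W_\sigma),\qquad (h_*u)(g)=\int_K\sigma(k)h\,u(gk)\,dk .
\]
The algebra $D(G,\sigma)$ of invariant differential operators on $\mathbf W_\sigma$ has a representation $\chi_\lambda$ on $\Hom_M(V,W)$ such that $D(h_*u)=(\chi_\lambda(D)h)_*u$.

For rank one, irreducible $\sigma$, and $h\ne0$, the main theorem of \cite{KW} says that $h_*$ maps into an eigenspace of the Bochner Laplacian. Outside a discrete subset of $\R$, it says further that $h_*$ is injective and that the images of the maps $h_*$ span the generalized common eigenspace of $\chi_\lambda$. The excluded set is the union of a two-sided arithmetic progression and a finite set, neither of which is specified.

To state our results, consider Harish-Chandra's $c$-function
\[
c_\sigma(s)=\int_N e^{(s+\rho)(H^-(n))}\sigma(k^-(n))\,dn ,
\]
where $k^-$ and $H^-$ are the projections of the opposite Iwasawa decomposition. It is meromorphic in $s\in\aL_\C^*$ and acts on $\Hom_M(V,W)$ by composition. Let $d_\tau$ be the least common denominator of these operator-valued functions as $\sigma$ varies. This is an entire function with simple zeros along certain hyperplanes, determined in Remark \ref{rem:poles}. Put
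\[
\e(\lambda)=\e_{\sigma,\tau}(\lambda):=d_\tau(\lambda+\rho)\,c_\sigma(\lambda+\rho)\in\End(\Hom_M(V,W)).
\]
This function is entire and independent of $\Gamma$. For trivial $\sigma$ and $\tau$ it is Helgason's $\e$-function up to a factor without zeros. Define
\[
E_\lambda(h):=\{f\in C^\infty(\M,\mathbf W_\sigma):Df=0\text{ for all }D\in D(G,\sigma)\text{ with }\e(\lambda)\chi_\lambda(D)h=0\}.
\]
If $\e(\lambda)h=0$, this space is zero. If $\e(\lambda)h\neq0$ and $\tau$ occurs once in $\sigma$, it is the ordinary joint eigenspace of the character $\chi_\lambda$.

\begin{mthm}\label{thm:1}
Let $G$ have rank one. For every $\lambda\in\C$, every $\sigma$, and every $h$,
\begin{equation}\label{eq:image}
h_*\big(\Res^0_\tau(\lambda)\big)=E_\lambda(h).
\end{equation}
There are an integer $\ell=\ell(\tau,\lambda)\geq1$ and decompositions
\begin{equation}\label{eq:split}
\Res^0_\tau(\lambda)=R_1\oplus\dots\oplus R_\ell,\qquad \e(\lambda)=\e_1+\dots+\e_\ell,
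\end{equation}
the first independent of $\sigma,h$ and the second independent of $\Gamma,h$, such that
\[
\ker h_*=\bigoplus_{j:\ \e_jh=0}R_j .
\]
The case $\ell>1$ can occur only if $d_\tau(\lambda+\rho)\neq0$ and $\lambda+\rho$ is either $0$ or a negative pole of the Plancherel density of $\tau$. At all other $\lambda$, the map $h_*$ is therefore an isomorphism onto $E_\lambda(h)$ if $\e(\lambda)h\ne0$, and it vanishes identically if $\e(\lambda)h=0$.
\end{mthm}

\begin{mrem}
Let $\M$ have curvature $-1$ and dimension $n+1\geq4$, and let $\tau$ and $\sigma$ be the representations on trace-free symmetric $m$-tensors used in \cite{DFG}. For $h\neq0$, the map $h_*$ is zero if $\lambda=1-n-k$ with $k\in\N_0\setminus\{m\}$. For every other $\lambda$ it is an isomorphism onto the joint eigenspace. Appendix \ref{app:A} gives such a list for all compatible irreducible $\tau,\sigma$ on real and complex hyperbolic manifolds of dimension at least three.
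\end{mrem}

Every first band resonant state is detected by a suitable $\sigma$. Moreover, $\sigma$ can be chosen so that the target is an ordinary joint eigenspace, without any assumption on the multiplicity or the Weyl invariance of $\tau$.

\begin{mthm}\label{thm:2}
Let $G$ have rank one. For every $\lambda\in\C$ and $1\le j\le\ell$ there are an irreducible $\sigma$, a map $h\in\Hom_M(V,W)$, and a character $\psi$ of $D(G,\sigma)$, all independent of $\Gamma$, such that
\[
h_*:R_j\longrightarrow\{f\in C^\infty(\M,\mathbf W_\sigma):Df=\psi(D)f\ \ \forall\,D\in D(G,\sigma)\}
\]
is an isomorphism.
\end{mthm}

In higher rank, Hilgert, Weich, and Wolf \cite{HWW} proved the scalar correspondence outside a union of hyperplanes. Our method applies on these hyperplanes too, and to all bundles. For linear $G$, let $F$ be the finite group of automorphisms of $G$ that fix $MA$ pointwise and act by signs on the simple restricted root spaces.

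\begin{mthm}\label{thm:3}
Let $G$ have arbitrary rank. There is a countable union $Z_\tau\subset\aL_\C^*$ of analytic sets of complex codimension at least two, depending only on $G$ and $\tau$, with the following property. For $\lambda\notin Z_\tau$, formula \eqref{eq:image} holds for all $\sigma$ and $h$, and there are decompositions \eqref{eq:split} such that $h_*$ is zero on $R_j$ if $\e_jh=0$ and injective on $R_j$ otherwise.

Suppose in addition that $G$ is linear, and that $\tau$ is trivial or $G$ is split. Then one can take
\[
Z_\tau=\{\lambda:\e_{\sigma,\tau}(\lambda)=0\text{ for all }\sigma\}.
\]
In particular, \eqref{eq:image} holds whenever $\e(\lambda)h\neq0$. In that case the pushforwards by $h$ into the bundles $\mathbf W_{\sigma\circ\varepsilon}$, $\varepsilon\in F$, have trivial common kernel.
\end{mthm}

We have no general description on $Z_\tau$. For $G=\mathrm{SL}(3,\R)$ and trivial $\tau$, we show in Appendix \ref{app:B} that $Z_\tau$ contains no first band resonance, so the correspondence is complete in that case. Higher bands are not considered in this article.

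We now turn to earlier work. For the scalar flow, the exceptional parameters were treated on surfaces in \cite{FF,GHW1}, and the non-exceptional ones on all rank one spaces in \cite{GHW2}. The closest work is that of Arends and Hilgert \cite{AH}, who settled the exceptional parameters for trivial $\tau$ in rank one by a case-by-case analysis. They note that the results for vector bundles and for higher rank are confined to generic parameters. We take two ideas from them: unitarity confines resonant states to the socle of a principal series, and a minimal K-type of that socle is a good choice of $\sigma$. Particular bundles are studied in \cite{KW2}, and the general vector-valued Poisson transform in \cite{Olb}.

On the representation theoretic side, Proposition \ref{prop:crit} contains the cyclicity theorem of Kostant \cite{Kos} and Helgason \cite{Hel}, namely that the spherical vector is cyclic where $\e\neq0$. Reading off boundary values from logarithmic terms goes back to \cite{K6,BS1}. The form of Proposition \ref{prop:crit} parallels a lemma of Kashiwara and Kim on normal sequences for quiver Hecke algebras \cite[Lemma 2.6]{KK}. In rank one, Collingwood \cite{Col1} determined the irreducible quotients of the principal series at regular infinitesimal character in terms of Langlands parameters. Of his work we use only the multiplicity one theorem.

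The article is organized as follows. Section \ref{sec:1} collects the facts that we quote. Section \ref{sec:2} shows that the largest semisimple quotient of a principal series is the image of the normalized Knapp-Stein operator. At a singular parameter, several exponents in the expansion of a matrix coefficient collide, and we isolate one of them with a Schubert polynomial. Section \ref{sec:3} deduces the three theorems.

\section{Preliminaries}\label{sec:1}

\subsection{Roots and resonant states}
Let $\Sigma\supset\Sigma^+$ be the restricted roots, $\Sigma_0$ the indivisible ones, $\Weyl$ the Weyl group, and $\aL^+$ the open positive chamber. We write $\alpha^\vee\in\aL$ for the coroot of $\alpha$, and $\rho$ for the half sum of $\Sigma^+$ with multiplicities. Put $Q=\Z\Sigma$ and $Q_+=\N_0\Sigma^+$. For $\xi\in\aL_\C^*$ one has \cite[Thm.\ 3.4]{Hum}
\begin{equation}\label{eq:integral}
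\{w\in\Weyl:w\xi-\xi\in Q\}=\text{the Weyl group of }\{\alpha\in\Sigma_0:\xi(\alpha^\vee)\in\Z\}.
\end{equation}
Let $\bar N$ be opposite to $N$ and write $g\in k^-(g)\exp(H^-(g))\bar N$. We normalize $dk$ and $e^{2\rho(H^-(n))}dn$ to have mass one.

The space $\Res^0_\tau(\lambda)$ consists of the $V$-valued distributions $u$ on $\Gamma\backslash G$ with
\[
u(gma\bar n)=a^{-\lambda}\tau(m)^{-1}u(g),\qquad ma\bar n\in MA\bar N .
\]
The wave front condition in the definition of resonant states follows from these equations, see \cite{KW,HWW}. Throughout, $s=\lambda+\rho$.

\subsection{Principal series and intertwining operators}
By a module we mean a $(\g,K)$-module. Let $X(s)$, $X'(s)$, $Y(s)$ be the modules of left-$K$-finite smooth functions on $G$, with values in $V^*$, $V$, $V^*$ respectively, that satisfy
\begin{align*}
X(s):&\quad f(gma\bar n)=a^{\rho+s}\tau^*(m)^{-1}f(g),\\
X'(s):&\quad \varphi(gma\bar n)=a^{\rho-s}\tau(m)^{-1}\varphi(g),\\
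Y(s):&\quad f(gman)=a^{-\rho+s}\tau^*(m)^{-1}f(g).
\end{align*}
They have finite length, and restriction to $K$ makes the underlying spaces independent of $s$. The pairing $\langle f,\varphi\rangle=\int_K\langle f(k),\varphi(k)\rangle dk$ identifies $X'(s)$ with the contragredient of $X(s)$. The Knapp-Stein operators are
\[
J(s):X(s)\to Y(s),\quad J(s)f(g)=\int_Nf(gn)\,dn,
\]
and $\bar J(s):Y(s)\to X(s)$, defined by the same integral over $\bar N$. We use the following facts. For the first three see \cite{KS,HC} and \cite[Ch.\ 10]{Wal}.
\begin{itemize}
\item[(I1)] Both operators extend meromorphically to $\aL_\C^*$, also on smooth vectors. The poles of $J$ are simple and lie along hyperplanes $s(\alpha^\vee)=-k$ with $\alpha\in\Sigma_0^+$, $k\in\N_0$. We call the hyperplanes that do carry a pole \emph{polar}.
\item[(I2)] $J$ is a product of operators $J_\alpha$, one for each $\alpha\in\Sigma_0^+$. The factor $J_\alpha$ is induced from the Knapp-Stein operator of the centralizer $L_\alpha$ of $\ker\alpha$. It depends only on $s(\alpha^\vee)$ and is regular and invertible outside a discrete set of values. The same holds for $\bar J$, with the factors in reverse order, and $\bar J_\alpha J_\alpha$ is scalar.
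\item[(I3)] In rank one, $\bar JJ=\eta$ and $J\bar J=\eta$, where $1/\eta$ is a constant multiple of the Plancherel density of $\tau$. The zeros of $\eta$ are simple and none lies on the imaginary axis. If $G/K$ is a real hyperbolic space of odd dimension, $\eta$ has no zeros. In all other cases $\Weyl$ acts trivially on $\hat M$.
\item[(I4)] In rank one, all composition factors of $X(s)$ have multiplicity one.
\end{itemize}
For real and complex hyperbolic spaces, (I4) holds because the $K$-types have multiplicity one. In the remaining cases the simply connected group is linear, and (I4) is Collingwood's multiplicity one theorem \cite{Col2}.

Let $d_\tau$ be an entire function whose divisor is the sum of the polar hyperplanes, and put
\[
T(s):=d_\tau(s)J(s).
\]
Then $T$ is entire. At a regular point $J(s)\neq0$, because $J(s)f(1)=\int_Nf(n)\,dn$ for smooth $f$ with compact support in the open Bruhat cell. Hence the zero set of $T$ has codimension at least two. In rank one it is empty.

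\begin{rem}\label{rem:poles}
In the non-compact picture, the rank one operator belonging to $\alpha$ is convolution with $|x|^{s(\alpha^\vee)-q}\phi(x)$. Here $|\cdot|$ is a homogeneous norm, $q$ is the homogeneous dimension, and $\phi$ is matrix-valued and homogeneous of degree zero \cite{KS}. By Taylor's formula, $s(\alpha^\vee)=-k$ is polar iff some polynomial of weighted degree $k$ has non-zero integral against $\phi$ over the unit sphere. For trivial $\tau$ one has $\phi=1$, so this happens iff $k$ is even. In that case we can take $d_\tau(s)=\prod_{\alpha\in\Sigma_0^+}\Ga(s(\alpha^\vee)/2)^{-1}$, where $\Ga$ is the Gamma function.
\end{rem}

\subsection{Invariant differential operators}\label{sec:D}
For a module $S$ put $S[\sigma]=(S\otimes W)^K$. This exact functor is represented by $P_\sigma=\mathcal U(\g)\otimes_{\mathcal U(\mathfrak k)}W^*$: each $y\in S[\sigma]$ corresponds to a homomorphism $\hat y:P_\sigma\to S$. We call $\im\hat y$ the submodule generated by $y$. One has $P_\sigma[\sigma]=D(G,\sigma)$, and this algebra acts on $S[\sigma]$ by $Dy=\hat y[\sigma](D)$, see \cite[Section 2]{Olb}.

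Let $\A$ be the module of right-$K$-finite smooth functions on $\Gamma\backslash G$. Then $\A[\sigma]=C^\infty(\M,\mathbf W_\sigma)$, with the usual action of $D(G,\sigma)$.

For $h\in\Hom_M(V,W)$ and $w^*\in W^*$, define $f_{h,w^*}$ on $K$ by $\langle f_{h,w^*}(k),v\rangle=\langle w^*,\sigma(k)hv\rangle$. By Frobenius reciprocity this identifies both $X(s)[\sigma]$ and $Y(s)[\sigma]$ with $\Hom_M(V,W)$. The action of $D(G,\sigma)$ on $X(s)[\sigma]$ is the representation $\chi_\lambda$. Inserting $f_{h,w^*}$ into the integral for $J$ gives $J(s)[\sigma]=c_\sigma(s)$. Thus $d_\tau$ is the function of the introduction, and
\begin{equation}\label{eq:Te}
T(s)[\sigma]=\e(\lambda).
\end{equation}

\subsection{The Harish-Chandra expansion}
Let $\pi'_s$ be the representation of $G$ by left translation on the smooth completion of $X'(s)$. Fix the restrictions to $K$ of $f\in X(s)$ and $\varphi\in X'(s)$. The matrix coefficient $m_s(H)=\langle f,\pi'_s(\exp H)\varphi\rangle$ is entire in $s$, and
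\begin{equation}\label{eq:HC}
m_s(H)=\sum_{w\in\Weyl}\sum_{\mu\in Q_+}c_{w,\mu}(s;f,\varphi)\,e^{(ws-\rho-\mu)(H)},\qquad H\in\aL^+,
\end{equation}
with meromorphic coefficients. Near any given parameter there is a non-zero polynomial $P(s)$ such that all $Pc_{w,\mu}$ are holomorphic and the series multiplied by $P$ converges absolutely and locally uniformly in $(s,H)$. Moreover,
\begin{equation}\label{eq:lead}
c_{1,0}(s;f,\varphi)=\langle J(s)f(1),\varphi(1)\rangle .
\end{equation}
See \cite[Section 9.1]{War} and \cite{BS2}. We also use that a convergent expansion $\sum_\xi p_\xi(H)e^{\xi(H)}$ on $\aL^+$ is unique when $\xi$ runs through finitely many translates of $-Q_+$ and the $p_\xi$ are polynomials of bounded degree \cite{CM}.

\section{Semisimple quotients of the principal series}\label{sec:2}

Let $\rad X(s)$ be the intersection of the maximal submodules of $X(s)$, so that $X(s)/\rad X(s)$ is the largest semisimple quotient.

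\begin{definition}
The parameter $s$ is \emph{tame} if $\ker T(s)=\rad X(s)$.
\end{definition}

\subsection{Colliding exponents}
Fix $s_0$, $f$, and $\varphi$. Choose a regular $v\in\aL^*$ such that $P$ does not vanish identically on the line $s_0+\C v$. The terms of \eqref{eq:HC} whose exponents equal $s_0-\rho$ at $s=s_0$ are indexed by
\[
\mathcal C=\{w\in\Weyl:ws_0-s_0\in Q_+\}.
\]
For $w\in\mathcal C$ put $c_w(z)=c_{w,ws_0-s_0}(s_0+zv;f,\varphi)$.

\begin{lem}\label{lem:moments}
Suppose that $m_{s_0}=0$. For every polynomial $p$ on $\aL^*_\C$ of degree at most $n$,
\[
\lim_{z\to0}z^n\sum_{w\in\mathcal C}p(wv)\,c_w(z)=0 .
\]
\end{lem}
\begin{proof}
For $j\ge0$ the function $z^{j-1}m_{s_0+zv}(H)$ is holomorphic in $z$. Integrate it over a small circle around $0$, using \eqref{eq:HC} term by term. We obtain an expansion of the zero function with polynomial coefficients of bounded degree. The coefficient of $e^{(s_0-\rho)(H)}$ must vanish:
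\[
\sum_{w\in\mathcal C}\operatorname*{res}_{z=0}\ z^{j-1}c_w(z)e^{z(wv)(H)}=0 .
\]
The part of this polynomial identity of degree $i$ in $H$ reads
\[
\operatorname*{res}_{z=0}\ z^{i+j-1}\sum_{w\in\mathcal C}(wv)(H)^i\,c_w(z)=0 .
\]
The functions $\xi\mapsto\xi(H)^i$ with $i\leq n$ span the polynomials of degree at most $n$. Hence the Laurent coefficient of $z^{-k}$ in $\sum_wp(wv)c_w(z)$ vanishes for all $k\ge n$.
\end{proof}

The next lemma isolates the term $w=1$ with a polynomial of small degree. The construction is that of the Schubert polynomials of Bernstein, Gelfand, and Gelfand \cite{BGG}.

\begin{lem}\label{lem:schubert}
Let $\Sigma_c\subset\Sigma_0$ be a root subsystem with Weyl group $\Weyl_c$ such that $s_0(\alpha^\vee)\in\R$ for all $\alpha\in\Sigma_c$. Put $n=\#\{\alpha\in\Sigma_c^+:s_0(\alpha^\vee)\le0\}$. There is a polynomial $p$ of degree at most $n$ with $p(v)\ne0$ and $p(wv)=0$ for all $w\in\mathcal C\cap\Weyl_c$, $w\neq1$.
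\end{lem}
\begin{proof}
Length and Bruhat order refer to $\Weyl_c$ and $\Sigma_c^+=\Sigma_c\cap\Sigma^+$. Write $s_0=xs_+$ with $s_+$ dominant for $\Sigma_c^+$ and $x\in\Weyl_c$ as long as possible. For $\alpha\in\Sigma_c^+$ we then have $x^{-1}\alpha<0$ iff $s_0(\alpha^\vee)\le0$, so $x$ has length $n$. If $y>x$, then $xs_+-ys_+$ is a non-negative combination of positive roots, and it is non-zero by the choice of $x$. Therefore
\begin{equation}\label{eq:bruhat}
w\in\mathcal C\cap\Weyl_c,\quad wx\geq x\quad\Longrightarrow\quad w=1 .
\end{equation}

Put $v'=x^{-1}v$. We construct polynomials $p_y$, $y\in\Weyl_c$, of degree at most the length of $y$, such that $p_y(yv')\neq0$ and $p_y(y'v')=0$ unless $y'\geq y$. The polynomials of degree at most $|\Sigma_c^+|$ generate the polynomial ring as a module over the $\Weyl_c$-invariants. They therefore restrict onto all functions on the orbit $\Weyl_cv'$, which gives $p_y$ for the longest element. If $r$ is the reflection in a simple root $\alpha$ of $\Sigma_c$ and $ry>y$, set
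\[
p_y(\xi)=\frac{p_{ry}(\xi)-p_{ry}(r\xi)}{\xi(\alpha^\vee)} .
\]
Then $p_y(yv')\neq0$. If $p_y(y'v')\neq0$, then $y'\geq ry$ or $ry'\geq ry$, and the lifting property of the Bruhat order gives $y'\geq y$. By \eqref{eq:bruhat}, $p=p_x$ has the required properties.
\end{proof}

\subsection{Sign automorphisms}
This subsection is needed only in higher rank. Let $G$ be linear, with complexification $G_\C$. If $\omega\in\aL$ satisfies $\Sigma(\omega)\subset\Z$, then conjugation by $\exp(i\pi\omega)\in G_\C$ acts on each root space $\g_\beta$ by $(-1)^{\beta(\omega)}$. It defines an automorphism $\varepsilon$ of $G$ that preserves $K$, $N$, $\bar N$ and fixes $MA$ pointwise. These automorphisms form the group $F$. It acts on $X(s)$, $X'(s)$, $Y(s)$ by $(\varepsilon f)(g)=f(\varepsilon(g))$. This action preserves the pairing, commutes with $J$, and permutes the submodules.

The map $H\mapsto\exp(i\pi H)$ sends the coroot lattice of $\Sigma_0$ to central elements of $M$ of order at most two. Choose $\kappa\in\aL^*$, integral on that lattice, such that $\tau(\exp i\pi H)=(-1)^{\kappa(H)}$ on it.

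\begin{lem}\label{lem:parity}
If $\varphi$ is $F$-invariant, then $c_{w,\mu}(s;f,\varphi)=0$ unless $\mu+w\kappa-\kappa\in2Q$.
\end{lem}
\begin{proof}
Fix $w$, and let $\varepsilon\in F$ be given by $\omega$. It suffices to show that
\[
b_\mu(f,\varphi):=c_{w,\mu}(s;f,\varepsilon\varphi)-(-1)^{(\mu+w\kappa-\kappa)(\omega)}c_{w,\mu}(s;f,\varphi)
\]
vanishes for all $\mu,f,\varphi$. By meromorphy we may assume that $s$ avoids any given countable family of hyperplanes. In particular, the exponents in \eqref{eq:HC} are distinct. Coefficients with $\mu\notin Q_+$ are understood to be zero.

First let $\mu=0$. Choose a representative $\dot w\in K$ of $w$. The standard intertwining operator
\[
J_w\varphi(g)=\int_{\bar N\cap\dot wN\dot w^{-1}}\varphi(g\bar n\dot w)\,d\bar n,
\]
continued meromorphically, is an isomorphism from $X'(s)$ onto the corresponding module for $(w\tau,ws)$. Applying \eqref{eq:lead} to that module, we see that $c_{w,0}(s;f,\varphi)$ depends on $\varphi$ only through $J_w\varphi(1)$, and linearly so. Since $\dot w^{-1}\varepsilon(\dot w)=\exp i\pi(w^{-1}\omega-\omega)$, we have
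\[
J_w(\varepsilon\varphi)(1)=(-1)^{(w\kappa-\kappa)(\omega)}J_w\varphi(1).
\]
Hence $b_0=0$.

For $U\in\g_\beta$, invariance of the pairing gives $c_{w,\mu}(s;f,U\varphi)=-c_{w,\mu+\beta}(s;Uf,\varphi)$. It follows that $b_\mu(f,U\varphi)=\pm b_{\mu+\beta}(Uf,\varphi)$. Suppose that $\mu\neq0$ has minimal height among those with $b_\mu\neq0$. For suitable $f$, the form $b_\mu(f,\cdot)$ is then a non-zero functional on $X'(s)/\bar{\mathfrak n}X'(s)$, and it transforms under $\aL$ by $ws-\rho-\mu$. On the part of this quotient with $\aL$-weight $\xi$ and $M$-type $\tau'$, the Casimir element acts by $\langle\xi+\rho,\xi+\rho\rangle$ plus a constant depending on $\tau'$. Thus $\langle ws-\mu,ws-\mu\rangle-\langle s,s\rangle$ belongs to a fixed countable set. This confines $s$ to countably many hyperplanes, which we may exclude.
\end{proof}

\subsection{A criterion for tameness}

\begin{prop}\label{prop:crit}
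Let $T(s_0)\neq0$, and consider one of the following two situations:
\begin{itemize}
\item[(a)] $\Sigma_c=\{\alpha\in\Sigma_0:s_0(\alpha^\vee)\in\Z\}$ and $F'=\{1\}$;
\item[(b)] $G$ is linear, $\Sigma_c=\{\alpha\in\Sigma_0:(s_0+\kappa)(\alpha^\vee)\in2\Z\}$, and $F'=F$.
\end{itemize}
Assume that the hyperplane $s(\alpha^\vee)=s_0(\alpha^\vee)$ is polar for each $\alpha\in\Sigma_c^+$ with $s_0(\alpha^\vee)\leq0$. Then every proper $F'$-stable submodule of $X(s_0)$ lies in $\ker T(s_0)$, and $s_0$ is tame.
\end{prop}
\begin{proof}
Suppose that $Z$ is a proper $F'$-stable submodule with $T(s_0)Z\ne0$. Translating by $K$, we find $f\in Z$ with $T(s_0)f(1)\neq0$. The annihilator $Z^\perp\subset X'(s_0)$ is a non-zero $F'$-stable submodule. Its values at $1$ form a non-zero $M$-stable subspace of $V$, hence all of $V$. So there is $\varphi\in Z^\perp$ with
\begin{equation}\label{eq:nonzero}
\langle T(s_0)f(1),\varphi(1)\rangle\ne0 .
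\end{equation}
Averaging over $F'$ does not change $\varphi(1)$, so we may take $\varphi$ to be $F'$-invariant. The matrix coefficient $m_{s_0}$ of $f$ and $\varphi$ is analytic and all its derivatives at $0$ vanish. Hence $m_{s_0}=0$.

We claim that $c_w=0$ for $w\in\mathcal C\setminus\Weyl_c$. In case (a) there is no such $w$, by \eqref{eq:integral}. In case (b), $c_w\neq0$ implies $w(s_0+\kappa)-(s_0+\kappa)\in2Q$ by Lemma \ref{lem:parity}, and \eqref{eq:integral} with $\xi=(s_0+\kappa)/2$ gives $w\in\Weyl_c$.

Lemmas \ref{lem:moments} and \ref{lem:schubert} now give $z^nc_1(z)\to0$. By assumption, at least $n$ polar hyperplanes pass through $s_0$, so $d_\tau(s_0+zv)=O(z^n)$. With \eqref{eq:lead} we get
\[
\langle T(s_0)f(1),\varphi(1)\rangle=\lim_{z\to0}d_\tau(s_0+zv)\,c_1(z)=0,
\]
contradicting \eqref{eq:nonzero}.

Thus $\ker T(s_0)$ is the unique maximal $F'$-stable submodule. The quotient by it is the sum of the $F'$-translates of any simple submodule, so it is semisimple, and $\rad X(s_0)\subset\ker T(s_0)$. In the semisimple module $X(s_0)/\rad X(s_0)$, the image of $\ker T(s_0)$ has an $F'$-stable complement, obtained by averaging a projection. The preimage of this complement is not contained in $\ker T(s_0)$, so it is all of $X(s_0)$. Hence $\ker T(s_0)=\rad X(s_0)$.
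\end{proof}

\subsection{Rank one}

\begin{prop}\label{prop:rank1}
In rank one every $s$ is tame, and $\im T(s)$ is a direct sum of pairwise inequivalent simple modules. It is simple unless $d_\tau(s)\ne0$ and $s$ is either $0$ or a negative zero of $\eta$.
\end{prop}
\begin{proof}
Let $\Sigma_0^+=\{\alpha\}$. If $s(\alpha^\vee)\notin-\N_0$, or if $J$ has a pole at $s$, Proposition \ref{prop:crit}(a) shows that $s$ is tame and that $\im T(s)$ is simple. It remains to treat $s(\alpha^\vee)=-k$ with $k\in\N_0$ and $J$ regular at $s$. Here $T(s)$ is a non-zero multiple of $J(s)$. Inequivalence of the summands will follow from (I4).

If $k=0$, then $X(0)$ is unitary and hence semisimple. The operator $\bar J(0)$ is the adjoint of $J(0)$, and $\eta(0)\neq0$. So $J(0)$ is injective and $0$ is tame.

Let $k>0$. The case already settled applies to $X'(s)$, which is $X(-s)$ for $\tau^*$. By duality, $X(s)$ has a unique simple submodule $L$. It also applies to $Y(s)$ with the opposite positive system. Thus $\bar J(s)$ is regular, $\ker\bar J(s)$ is the unique maximal submodule of $Y(s)$, and $\im\bar J(s)=L$. If $\eta(s)\neq0$, both $J(s)$ and $\bar J(s)$ are isomorphisms, so $X(s)=L$ is simple and we are done.

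Suppose that $\eta(s)=0$. Then $L\subset\ker J(s)$. If $J(s)f=0$, differentiating $\bar JJ=\eta$ gives $\bar J(s)J'(s)f=\eta'(s)f$, and $\eta'(s)\ne0$ by (I3). Hence
\begin{equation}\label{eq:exact}
\ker J(s)=\im\bar J(s)=L .
\end{equation}
Since $J(s)\neq0$, the module $X(s)$ is not simple. Every maximal submodule is therefore non-zero and contains $L$, so $\ker T(s)\subset\rad X(s)$.

It remains to show that $S=X(s)/L$ is semisimple. By (I3), $\Weyl$ acts trivially on $\hat M$. As $s$ is real, the Hermitian dual of $X(s)$ is $X(-s)\cong Y(s)$. The Hermitian dual of $S$ is therefore the unique maximal submodule $\ker\bar J(s)$ of $Y(s)$. Differentiating $J\bar J=\eta$ as above shows that $\ker\bar J(s)=\im J(s)\cong S$. So $S$ is isomorphic to its Hermitian dual.

The same is true of each composition factor of $S$. Indeed, such a factor is either tempered, hence unitary, or the Langlands quotient for some $(\tau',s')$ with $\operatorname{Re}s'>0$. In the second case $s'$ is real because the Casimir eigenvalue is real. Since $\tau'$ is Weyl invariant, this quotient is Hermitian.

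Consequently, each simple submodule $S_1$ of $S$ is also a quotient of $S$. By (I4) the composite $S_1\to S\to S_1$ is non-zero, so $S_1$ is a direct summand. A module of finite length in which every simple submodule is a summand is semisimple.
\end{proof}

\subsection{Generic points of the singular hyperplanes}

\begin{prop}\label{prop:generic}
In any rank, the parameters that are not tame lie in a countable union of analytic sets of codimension at least two.
\end{prop}
\begin{proof}
Proposition \ref{prop:crit}(a) applies off the hyperplanes $s(\alpha^\vee)=-k$, where $\alpha\in\Sigma_0^+$ and $k\in\N_0$. Fix one such hyperplane. Remove from it the zeros of $T$. Remove also the points at which, for some $\beta\in\Sigma_0^+\setminus\{\alpha\}$, either $s(\beta^\vee)\in\Z$ or one of $J_\beta,\bar J_\beta$ is singular or not invertible. If the hyperplane is polar, Proposition \ref{prop:crit}(a) applies at all remaining points.

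Assume that it is not polar. By (I2), up to isomorphisms, $T(s)$ is induced from the regular Knapp-Stein operator $J^\alpha:X^\alpha\to Y^\alpha$ of $L_\alpha$. Write $L_\alpha=MG_\alpha\exp(\ker\alpha)$ with $G_\alpha$ connected semisimple of rank one. The restriction of $X^\alpha$ to $G_\alpha$ is a finite sum of principal series, on which $J^\alpha$ acts diagonally. By Proposition \ref{prop:rank1}, $\im J^\alpha$ is semisimple for $G_\alpha$. Averaging projections over $M$ shows that it is semisimple for $L_\alpha$.

Parabolic induction of a simple module is simple when the parameter on $\ker\alpha$ avoids a proper analytic subset \cite[Section 10.5]{Wal}. Remove these subsets for the finitely many summands of $\im J^\alpha$. At the remaining points $\im T(s)$ is semisimple, so $\rad X(s)\subset\ker T(s)$.

For the reverse inclusion we may assume $\ker T(s)\neq0$. By the rank one proof, $k>0$ and $\ker J^\alpha\subset\im\bar J^\alpha$, see \eqref{eq:exact}. Hence $\ker T(s)\subset\im\bar J(s)$. Proposition \ref{prop:crit}(a), applied to $X'(s)$ and to $Y(s)$, shows as before that $\im\bar J(s)$ is the unique simple submodule of $X(s)$. It thus equals $\ker T(s)$, is proper, and lies in every maximal submodule.
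\end{proof}

\section{First band resonant states and their pushforwards}\label{sec:3}

\subsection{Resonant states as homomorphisms}
Each eigenspace of the Casimir element in $\A$ is admissible, by ellipticity on the compact manifold $\M$. It carries the invariant $L^2$ inner product and is therefore semisimple. The following duality is classical, compare \cite{KW,AH}.

\begin{lem}\label{lem:frob}
There is an isomorphism $u\mapsto\Psi_u$ from $\Res^0_\tau(\lambda)$ onto $\Hom(X(s),\A)$ such that $h_*u=\Psi_u[\sigma](h)$ for all $\sigma$ and $h$. Every $\Psi_u$ vanishes on $\rad X(s)$.
\end{lem}
\begin{proof}
Restriction to $K$ identifies $\Res^0_\tau(\lambda)$ with the $\Gamma$-invariant continuous functionals on the smooth completion of $X(s)$. The matrix coefficients of such a functional are
\[
\Psi_u(f)(g)=\int_K\langle f(k),u(gk)\rangle\,dk .
\]
They define an injective map $u\mapsto\Psi_u$, and $\Psi_u(f_{h,w^*})=\langle w^*,h_*u\rangle$.

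Conversely, let $\Psi\in\Hom(X(s),\A)$. Its image lies in a Casimir eigenspace, so it is semisimple and $\Psi$ vanishes on $\rad X(s)$. The closure of the image in $L^2(\Gamma\backslash G)$ is a finite sum of irreducible representations. By the Casselman-Wallach theorem \cite[Ch.\ 11]{Wal}, $\Psi$ extends continuously and equivariantly to smooth vectors, with values in $C^\infty(\Gamma\backslash G)$. Then $f\mapsto\Psi(f)(1)$ is a $\Gamma$-invariant continuous functional $u$ with $\Psi_u=\Psi$.
\end{proof}

The next lemma takes the place of surjectivity of the Poisson transform.

\begin{lem}\label{lem:onto}
Let $S$ be a module on which the Casimir element acts by a scalar, and let $y\in S[\sigma]$ generate $S$. Then $\Psi\mapsto\Psi[\sigma](y)$ is an isomorphism
\[
\Hom(S,\A)\longrightarrow\{f\in\A[\sigma]:Df=0\text{ for all }D\in D(G,\sigma)\text{ with }Dy=0\}.
\]
\end{lem}
\begin{proof}
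Only surjectivity needs proof. Let $Z$ be the kernel of $\hat y:P_\sigma\to S$, so that $Z[\sigma]$ is the annihilator of $y$. Let $f$ belong to the right hand side. Then $f$ is a Casimir eigensection, so $\hat f(P_\sigma)$ is semisimple. Its submodule $\hat f(Z)$ is a direct summand, hence a quotient of $P_\sigma$. It is therefore generated by an element of $\hat f(Z)[\sigma]=Z[\sigma]f=0$. Thus $\hat f(Z)=0$, and $\hat f$ factors through $S$.
\end{proof}

\subsection{Proofs of the main results}
Let $s$ be tame. Decompose $S=\im T(s)$ into simple modules $S_1,\dots,S_\ell$, with projections $\mathrm{pr}_j$. Lemma \ref{lem:frob} identifies $\Res^0_\tau(\lambda)$ with $\Hom(S,\A)$. We define the decompositions \eqref{eq:split} by
\[
R_j=\Hom(S_j,\A),\qquad \e_j=(\mathrm{pr}_j\circ T(s))[\sigma].
\]

\begin{prop}\label{prop:tame}
If $s$ is tame, then \eqref{eq:image} holds. The map $h_*$ is zero on $R_j$ if $\e_jh=0$ and injective on $R_j$ otherwise. If the $S_j$ are pairwise inequivalent, then $\ker h_*=\bigoplus_{\e_jh=0}R_j$.
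\end{prop}
\begin{proof}
Put $y=\e(\lambda)h\in S[\sigma]$. By \eqref{eq:Te} and Lemma \ref{lem:frob}, $h_*$ sends $\Psi\in\Hom(S,\A)$ to $\Psi[\sigma](y)$. Since $T(s)$ is a homomorphism, $Dy=\e(\lambda)\chi_\lambda(D)h$.

The submodule $S_y$ generated by $y$ is a direct summand of $S$, so restriction $\Hom(S,\A)\to\Hom(S_y,\A)$ is onto. Lemma \ref{lem:onto} now gives \eqref{eq:image} and $\ker h_*=\Hom(S/S_y,\A)$. The projection of $S_y$ to $S_j$ is generated by $\e_jh$. It is zero if $\e_jh=0$ and all of $S_j$ otherwise. If the $S_j$ are pairwise inequivalent, $S_y$ is the sum of these projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Combine Propositions \ref{prop:rank1} and \ref{prop:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
A minimal $K$-type of the simple module $S_j$ has multiplicity one \cite{Vog}. Let $\sigma$ be its dual. Then $S_j[\sigma]$ is one-dimensional, and $D(G,\sigma)$ acts on it by a character $\psi$. By exactness there is $h$ with $\e_jh\ne0$. Apply Lemma \ref{lem:onto} to $S_j$ and $y=\e_jh$, whose annihilator is $\ker\psi$.
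\end{proof}

This argument proves the statement of Theorem \ref{thm:2} at every tame parameter, in any rank.

\begin{proof}[Proof of Theorem \ref{thm:3}]
The first part follows from Propositions \ref{prop:generic} and \ref{prop:tame}.

For the second part we check that $s(\alpha^\vee)=-k$ is polar whenever $k\in\N_0$ and $k\equiv\kappa(\alpha^\vee)\bmod2$. For trivial $\tau$ we take $\kappa=0$ and use Remark \ref{rem:poles}. For split $G$ the function $\phi$ in that remark is $\mathrm{sgn}(x)^{\kappa(\alpha^\vee)}$ on $\R$, and we test against $x^k$. By Proposition \ref{prop:crit}(b), every $s$ with $T(s)\neq0$ is therefore tame. By \eqref{eq:Te}, $T(s)=0$ means that $\e_{\sigma,\tau}(\lambda)=0$ for all $\sigma$.

Finally, let $\e(\lambda)h\neq0$. Replacing $\sigma$ by $\sigma\circ\varepsilon$ replaces $f_{h,w^*}$ by $\varepsilon f_{h,w^*}$. Together these functions generate an $F$-stable submodule that is not contained in $\ker T(s)$. By Proposition \ref{prop:crit}(b) it is all of $X(s)$. If all the pushforwards of $u$ vanish, then $\Psi_u=0$ and hence $u=0$.
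\end{proof}

We also obtain the sharp form of the statement in \cite{KW} that uses all $h$ at once. The generalized common eigenspace $E_{\chi_\lambda}$ is the span of the images of all $D(G,\sigma)$-linear maps from $\Hom_M(V,W)$ to $C^\infty(\M,\mathbf W_\sigma)$.

\begin{cor}
Let $s$ be tame with $\ell=1$. The map
\[
\Hom_M(V,W)\otimes\Res^0_\tau(\lambda)\to E_{\chi_\lambda},\qquad h\otimes u\mapsto h_*u,
\]
has kernel $\ker\e(\lambda)\otimes\Res^0_\tau(\lambda)$. It is bijective if $\det\e(\lambda)\neq0$, and at a first band resonance this condition is also necessary.
\end{cor}
\begin{proof}
Each non-zero element of $S[\sigma]\cong\Hom_M(V,W)/\ker\e(\lambda)$ generates $S$. So $S[\sigma]$ is zero or a simple $D(G,\sigma)$-module. In the first case the map is zero. In the second, Lemma \ref{lem:onto} identifies $\Res^0_\tau(\lambda)$ with $\Hom_{D(G,\sigma)}(S[\sigma],\A[\sigma])$. By Schur's lemma, evaluation maps $S[\sigma]\otimes\Res^0_\tau(\lambda)$ isomorphically onto the $S[\sigma]$-isotypic part of $\A[\sigma]$. This part is $E_{\chi_\lambda}$ if $\e(\lambda)$ is invertible.
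\end{proof}

\appendix
\section{The exceptional set on real and complex hyperbolic manifolds}\label{app:A}

Let $\sigma$ be irreducible and contain $\tau$. In this appendix $\Hom_M(V,W)$ is then one-dimensional, and the scalar $c_\sigma$ was computed by Eguchi, Koizumi, and Mamiuda \cite{EKM}. Write $\lambda+\rho=\nu\alpha$, where $\Sigma_0^+=\{\alpha\}$. The symbol $\doteq$ means equality up to a factor without zeros or poles.

Since $T$ is entire and nowhere zero, $\e_{\sigma,\tau}$ vanishes at $\nu$ iff the order of $c_\sigma$ at $\nu$ exceeds the minimum of these orders over all $\sigma$ containing $\tau$.

\subsection{Real hyperbolic manifolds}
Let $G=\mathrm{Spin}(n+1,1)$ with $n\ge2$. In curvature $-1$ one has $\lambda=\nu-n/2$. Let $(m_j)_{j\le r}$ and $(l_j)_{j\le n-r}$ be the highest weights of $\tau$ and $\sigma$, where $r=\lfloor n/2\rfloor$. Put
\[
x_j=|m_j|+\tfrac n2-j,\qquad y_j=|l_j|+\tfrac{n+1}2-j .
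\]
Then $\sigma$ contains $\tau$ iff $y_1-x_1\in\frac12+\Z$ and $y_1>x_1>y_2>x_2>\cdots$. One has
\[
c_\sigma\doteq\Ga(2\nu)^{n-2r}\,\frac{\prod_j\Ga(\nu+x_j)\Ga(\nu-x_j)}{\prod_j\Ga(\nu+\frac12+y_j)\Ga(\nu+\frac12-y_j)} .
\]
For odd $n$ put $x_{r+1}=0$. Define
\begin{align*}
B&=\{t\in x_1+\Z:\ t>x_{n-r},\ t\neq x_j\text{ for all }j\},\\
B_\sigma&=\{t\in B:\ x_j<t<y_j\text{ for some }j\}.
\end{align*}

\begin{cor}
The zeros of $\e_{\sigma,\tau}$ are the points $\nu=t$ with $t\in B_\sigma$ and the points $\nu=-t$ with $t\in B\setminus B_\sigma$.
\end{cor}
\begin{proof}
Raising $y_j$ from $t-\frac12$ to $t+\frac12$ multiplies the formula by $(\nu-t)/(\nu+t)$. Hence $c_\sigma\doteq c_{\sigma_0}\prod_{t\in B_\sigma}\frac{\nu-t}{\nu+t}$, where $\sigma_0$ has all $y_j$ minimal. Every $t\in B$ lies in $B_\sigma$ for some $\sigma$, and $B_{\sigma_0}$ is empty. Now compare orders.
\end{proof}

By the known composition series \cite{Hir}, $\ell=1$ except when $n$ is odd and $\nu=-t$ with $t\in x_1+\Z$, $0\leq t<x_r$. At those points $\ell=2$, and $\e_1\neq0$ iff $l_{r+1}>t$, while $\e_2\neq0$ iff $l_{r+1}<-t$.

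If $n\geq3$ and both highest weights are $(m,0,\dots,0)$, then $B_\sigma$ is empty and $B=\{\frac n2-1+k:k\in\N_0,\ k\ne m\}$. This is the example in the introduction.

\subsection{Complex hyperbolic manifolds}
Let $G=\mathrm{SU}(n,1)$ with $n\geq2$. Extend $\tau$ and $\sigma$ compatibly to the subgroups $\mathrm U(n-1)\times\mathrm U(1)$ and $\mathrm U(n)\times\mathrm U(1)$ of $\mathrm U(n,1)$. Let $(m_j)$ and $(l_i)$ be their highest weights on $\mathrm U(n-1)$ and $\mathrm U(n)$, and let $\tau(\mathrm{diag}(1,\dots,1,u,u))=u^q$. Put
\[
x_j=m_j+\tfrac n2-j,\qquad y_i=l_i+\tfrac{n+1}2-i,\qquad a=\tfrac{q+\nu}2,\qquad b=\tfrac{q-\nu}2 .
\]
Then $y_1>x_1>\dots>x_{n-1}>y_n$ and
\[
c_\sigma\doteq\Ga(\nu)\,\frac{\prod_j\Ga(a-x_j)\Ga(x_j-b)}{\prod_i\Ga(a-y_i+\frac12)\Ga(y_i-b+\frac12)} .
\]
Let $B=(\frac n2+\Z)\setminus\{x_1,\dots,x_{n-1}\}$. For $t\in B$ let $y(t)$ be the unique $y_i$ in the same component of $\R\setminus\{x_1,\dots,x_{n-1}\}$ as $t$. Consider the conditions
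\[
\text{(i) }\ a\in B\text{ and }y(a)>a,\qquad\qquad\text{(ii) }\ b\in B\text{ and }y(b)<b .
\]

\begin{cor}
If $a,b\in B$ lie in the same component and $a\le b$, then $\e_{\sigma,\tau}$ vanishes iff both (i) and (ii) hold. At every other $\nu$ it vanishes iff at least one of them holds.
\end{cor}
\begin{proof}
Raising $y_i$ from $t-\frac12$ to $t+\frac12$ multiplies the formula by $(a-t)/(t-b)$. Up to a constant independent of $\sigma$, the order of $c_\sigma$ is therefore the number of the conditions (i), (ii) that hold. The minimum of this number over $\sigma$ is $1$ in the first case and $0$ otherwise.
\end{proof}

By \cite{Kra}, $\ell=2$ in the first case, where $\e_1\neq0$ iff $y(a)<a$ and $\e_2\ne0$ iff $y(b)>b$. In the other case $\ell=1$.

\section{An example in rank two}\label{app:B}

\begin{prop}
Let $G=\mathrm{SL}(3,\R)$, let $\tau$ be trivial, and let $\lambda$ be any first band resonance. Then $\lambda+\rho$ is tame and $\ell=1$. Thus $h_*$ is zero if $\e(\lambda)h=0$ and an isomorphism onto $E_\lambda(h)$ otherwise. For suitable irreducible $\sigma$ and suitable $h$, it maps $\Res^0_\tau(\lambda)$ isomorphically onto an ordinary joint eigenspace of $D(G,\sigma)$.
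\end{prop}
\begin{proof}
Each $\varepsilon\in F$ is conjugation by an element of $M$, and acts on $X(s)$ as that element does. So every submodule is $F$-stable. By Proposition \ref{prop:crit}(b) and Remark \ref{rem:poles}, it suffices to show that $T(s)\neq0$.

Write $s=(s_1,s_2,s_3)$ with sum zero. The operator $T(s)$ is a product of three non-zero factors, induced from the normalized spherical intertwining operators of $\mathrm{SL}(2,\R)$ with parameters $s_i-s_j$, $i<j$. A factor is invertible unless its parameter is an odd integer. We may therefore assume that at least two of the parameters are odd integers, so that $s$ is real.

By Lemma \ref{lem:frob}, $X(s)$ has a non-zero unitary quotient. Its infinitesimal character is Hermitian, which means $-\bar s\in\Weyl s$. Hence $s$ is a permutation of $(k,0,-k)$ with $k>0$ odd. There are three cases.
\begin{itemize}
\item If $k$ precedes $-k$, no parameter lies in $-2\N_0$. Then $J$ is regular at $s$ and $T(s)\ne0$.
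\item If $s=(-k,k,0)$ or $s=(0,-k,k)$, the entries $\pm k$ are adjacent and the factor exchanging them is invertible. By the product formula, $T(s)$ differs only by isomorphisms from $T(k,-k,0)$ or $T(0,k,-k)$, respectively. These are non-zero by the first case.
\item If $s=(-k,0,k)$, each factor is either invertible or has a kernel induced from a finite-dimensional representation of a maximal parabolic subgroup. So $\ker T(s)$ has Gelfand-Kirillov dimension at most $2$. That of $X(s)$ is $3$, hence $T(s)\neq0$.\qedhere
\end{itemize}
\end{proof}

\end{document}
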